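\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\CFB}{C_{\mathrm{FB}}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\EE}{\mathcal{E}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Feedback Capacity of the Stationary Gaussian Channel\\
and the Signature of the Noise Covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The feedback capacity of the stationary Gaussian channel is known in
closed form for first-order ARMA noise, and as a finite-dimensional
optimization for rational noise spectra. These are the cases in which
the Hankel matrix of the noise covariances has rank one and finite
rank. We show that the rank can be replaced by the signature.

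If the Hankel matrix is semidefinite, of any rank, the feedback
capacity at power $P$ is $-\log x_0$, where $x_0$ solves
$Px^2=(1-x^2)H(\pm x)^2$ and $H$ is the minimum-phase noise filter.
This covers fractional Gaussian noise with every Hurst index. If the
matrix has $\kappa$ negative eigenvalues, a Schalkwijk--Kailath scheme
of order at most $2\kappa+1$ is optimal, and this bound is sharp. The
method also covers all fractional ARIMA noise and gives a closed form
for every second-order moving average. No such result holds for all
noise: we construct smooth positive spectra whose optimal input needs
a feedback-independent component, and we show that quasi-analyticity
is the exact regularity that excludes this. Finally, we prove the
strong converse for general noise and find the dispersion for positive
analytic spectra.
\end{abstract}

\section{Introduction and Summary}

We study the channel $Y_i=X_i+Z_i$, $i=1,2,\ldots,$ where $\{Z_i\}$ is
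a zero-mean stationary Gaussian process and the input $X_i$ is a
function of the message and the past outputs $Y^{i-1}$. The feedback
capacity $\CFB(P)$ is the supremum of the rates achievable under the
constraint $\sum_{i=1}^nEX_i^2\le nP$. Logarithms are natural.

Throughout, the noise is nonwhite and has a spectral density $S_Z$
with $\log S_Z$ integrable. Thus $S_Z=|H|^2$ on the unit circle, where
\begin{equation}\label{outer}
H(z)=\sum_{k\ge0}h_kz^k=\exp\left(\frac1{4\pi}\int_{-\pi}^{\pi}
\frac{e^{j\omega}+z}{e^{j\omega}-z}\log S_Z(\omega)\,d\omega\right)
\end{equation}
is the outer, or minimum-phase, noise filter on the unit disc $\D$. We
write $\int$ for the average over the circle, and $\|\cdot\|$ and
$\langle\cdot,\cdot\rangle$ for the $L^2$ norm and inner product.
Functions on the circle have real Fourier coefficients, and the Hardy
spaces $\Hh^2,\Hh^\infty$ are taken over the reals. We use their
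standard theory \cite{Garnett} freely.

Building on Cover and Pombra \cite{CP}, Kim \cite[Theorem 3.2]{Kim10}
proved that
\begin{equation}\label{kim}
\CFB(P)=\sup_{S_V,B}\ \frac12\int\log\frac{S_V+|1+B|^2S_Z}{S_Z},
\end{equation}
where $S_V\ge0$ is a spectral density, $B\in z\Hh^2$ is a strictly
causal filter, and the input spectrum $S_X=S_V+|B|^2S_Z$ satisfies
$\int S_X\le P$. The problem is to evaluate this supremum. For the
moving average $H=1+\alpha z$, Kim \cite{Kim06} had found that
$\CFB=-\log x_0$, where $Px_0^2=(1-x_0^2)(1-|\alpha|x_0)^2$.

We need two definitions. First, let $r_k=EZ_iZ_{i+k}$, and for a
nonzero real polynomial $g(z)=\sum_lg_lz^l$ put
\[
\Gamma=[\,r_{i+j+1}\,]_{i,j\ge0},\qquad
\Gamma_g=\Big[\sum_lg_l\,r_{i+j+l+1}\Big]_{i,j\ge0}.
\]
The Hankel matrix $\Gamma=\Gamma_1$ is the covariance between the past
and the future of the noise. We let $n_+$ and $n_-$ be the suprema of
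the numbers of positive and negative eigenvalues of the finite
sections of $\Gamma_g$.

Second, let $\theta(z)=\pm\prod_{i=1}^m(z-a_i)/(1-\bar a_iz)$ be a real
Blaschke product of degree $m$ with $\theta(0)=\prod|a_i|>0$. Define
\[
\PP(\theta)=\min\{\|D\|^2: D\in z\Hh^2,\ H+D\in\theta\Hh^2\}.
\]
For distinct zeros this is the explicit quantity $v^*K^{-1}v$, where
$v_i=H(a_i)/a_i$ and $K_{ij}=1/(1-a_i\bar a_j)$. It is the power of the
Schalkwijk--Kailath scheme of order $m$ associated with $\theta$, whose
rate is $-\log\theta(0)$; see \cite{SH} and Section~4. Our main result
is proved in Section~3.

\begin{thm}\label{main}
Let $P>0$.

\textup{(a)} If $\Gamma$ is positive or negative semidefinite, then
$\CFB(P)=-\log x_0$, where $x_0$ is the unique root in $(0,1)$ of
\begin{equation}\label{closed}
P\,x^2=(1-x^2)\,H(\sigma x)^2,\qquad\sigma=-\sgn r_1 .
\end{equation}

\textup{(b)} More generally, suppose that $\min(n_+,n_-)<\infty$ for
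some $g$. Let $s$ be the number of zeros of $g$ in $\D$, and put
\[
d=s+\min\{2n_++1,\ 2n_-+1,\ n_++n_-\}.
\]
Then $\CFB(P)=-\log x_0$, where $x_0$ is the unique root in $(0,1)$ of
\begin{equation}\label{finite}
P=\min\{\PP(\theta):\ \deg\theta\le d,\ \theta(0)=x\}.
\end{equation}
\end{thm}

One would like a Schalkwijk--Kailath scheme to be optimal for every
noise. This is false, and the next theorem determines how much
smoothness makes it true. Regular Denjoy--Carleman classes are defined
in the Appendix. The analytic functions form a quasi-analytic one, and
the Gevrey classes of index greater than one are not quasi-analytic.

\begin{thm}\label{smooth}
Let $\mathcal C$ be a regular Denjoy--Carleman class on the circle.

\textup{(a)} If $\mathcal C$ is quasi-analytic and $H\in\mathcal C$,
then for every $P>0$ there is a finite Blaschke product $\theta$ with
$\PP(\theta)=P$ and $\CFB(P)=-\log\theta(0)$.

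\textup{(b)} Otherwise there are $H\in\mathcal C$, without zeros in
$\overline\D$, and $P>0$ for which no such $\theta$ exists. For them
the supremum in \eqref{kim} is attained by exactly one pair $(S_V,B)$,
and $S_V\not\equiv0$.
\end{thm}

The same method sharpens the converse. Let $M^*(n,\epsilon)$ be the
largest size of a feedback code of length $n$ with average error
probability at most $\epsilon$ and $\sum_iX_i^2\le nP$ almost surely.
Let $\Phi$ be the standard normal distribution function.

\begin{thm}\label{disp}
Let $P>0$ and $0<\epsilon<1$.

\textup{(a)} For every noise as above,
$\limsup_n n^{-1}\log M^*(n,\epsilon)\le\CFB(P)$.

\textup{(b)} If $H$ is analytic and nonzero on a neighborhood of
$\overline\D$, then
\[
\log M^*(n,\epsilon)=n\CFB(P)+\sqrt{nV}\,\Phi^{-1}(\epsilon)+o(\sqrt n),
\qquad V=2\,\CFB'(P)^2\int S_X^2,
\]
where $S_X$ is the optimal input spectrum.
\end{thm}

We now describe the closest earlier work. Linear feedback coding goes
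back to Schalkwijk and Kailath \cite{SK}, and Butman \cite{Butman}
adapted it to autoregressive noise. Kim \cite{Kim10} extended his
closed form to ARMA$(1,1)$ noise, which is the case
$\operatorname{rank}\Gamma=1$ of Theorem~\ref{main}(a). He also gave
optimality conditions for \eqref{kim} and asserted in his
Corollary~4.4 that an optimizer can be taken to have $S_V=0$. Derpich
and {\O}stergaard \cite{DO} found a gap in the proof of that
assertion; formula \eqref{kim} is not affected.

For rational spectra, the capacity is given by a finite convex program
\cite{Gattami,SKH} and has been described by polynomial equations
\cite{LH}. Fay and Sabag \cite{FS} recently proved that $S_V=0$ for
these spectra and constructed an optimal Schalkwijk--Kailath scheme.
Su and Han \cite{SH}, following \cite{SHS}, proved \eqref{finite} with
$d=k$ for invertible ARMA noise of order $k$. Theorem~\ref{main}(b)
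with $g=1$ contains this statement, since then $n_++n_-\le k$. It
lowers the order when the signature is unbalanced, and it allows
infinite rank.

For general spectra, Su, Xu, and Han \cite{SXH} showed that
\eqref{kim} has at most one maximizer and that the supremum is
unchanged if $S_V=0$ is imposed. They also proved that $S_V=0$ at the
maximizer when the spectrum is rational. Theorem~\ref{smooth}(b) shows
that this last property, and with it Kim's Corollary~4.4, fails in
general. We know of no earlier closed form for a nonrational
stationary spectrum in discrete time. Theorem~\ref{disp} has
counterparts for memoryless Gaussian noise \cite{PPV,FT}, but we have
not found it for noise with memory, even for the first-order moving
average.

\section{Gaussian Processes with Finite Hankel Signature}

Before the proof we show what the hypotheses of Theorem~\ref{main}
include. If
\begin{equation}\label{moment}
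r_k=\pm\int_{[-1,1]}t^{k-1}\,d\nu(t),\qquad k\ge1,
\end{equation}
for a positive measure $\nu$, then $\Gamma$ is semidefinite, because
$p^T\Gamma p=\pm\int(\sum_ip_it^i)^2d\nu$. An ARMA$(1,1)$ process
corresponds to a single atom. The condition is preserved when we add
white noise or an independent process with the same sign. So
\eqref{closed} holds for white noise plus any number of independent
AR(1) processes with positive coefficients.

Fractional Gaussian noise with Hurst index $h\in(0,1)$, $h\ne1/2$, has
\[
r_k=\tfrac12\big((k+1)^{2h}-2k^{2h}+(k-1)^{2h}\big)
=h(2h-1)\int_{-1}^1(1-|y|)(k+y)^{2h-2}\,dy
\]
for $k\ge1$. Since $y^{2h-2}$ is the Laplace transform of a positive
measure, \eqref{moment} holds. Its capacity is therefore given by
\eqref{outer} and \eqref{closed}, with $\sigma=\sgn(1-2h)$.

For fractionally differenced noise, $H=(1-z)^{-\delta}$ with
$0<|\delta|<1/2$, the covariances \cite{Hosking} are
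\begin{equation}\label{frac}
r_k=\frac{\sin\pi\delta}{\pi}\int_0^1t^{k+\delta-1}(1-t)^{-2\delta}\,dt,
\qquad k\ge1 .
\end{equation}
Hence $\CFB=-\log x_0$, where $x_0$ solves
\[
P\,x^2=(1-x^2)\,\big(1+x\sgn\delta\big)^{-2\delta}.
\]

The polynomial $g$ serves to remove sign changes. If \eqref{moment}
holds for a signed measure with $s$ sign changes, we let $g$ vanish at
these points. Then $\Gamma_g$ is semidefinite and $d\le s+1$.

As a last example, take fractional ARIMA noise
$H=(1-z)^{-\delta}N(z)/L(z)$, with $\deg L=p$ and $\deg N=q$. Put
$l=q+\max(p,q)$ and
\[
g(z)=z^lN(z)N(1/z)L(z)L(1/z).
\]
This polynomial has at most $l$ zeros in $\D$, and
$S_Z\bar g=\bar z^l|N|^4|1-z|^{-2\delta}$ on the circle. Let $\nu$ be
the measure in \eqref{moment} that corresponds to \eqref{frac}. Since
$l\ge2q$,
\[
\sum_jg_jr_{k+j}=\pm\int_0^1t^{k-1}\,t^l\big(N(t)N(1/t)\big)^2d\nu(t),
\qquad k\ge1.
\]
So $\Gamma_g$ is semidefinite, and \eqref{finite} holds with
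$d=q+\max(p,q)+1$ at every power.

\section{Proof of Theorem 1}

We first enlarge \eqref{kim} to a convex problem that always has a
solution, and describe the solution by a water-filling equation. This
equation expresses $\Gamma_g$ through the all-pass part $\theta$ of the
optimal output filter. We then show that a $\theta$ of high degree
forces $\Gamma_g$ to have many eigenvalues of both signs.

By scaling we assume from now on that $H(0)=1$. We write $\Pi$ for the
projection of $L^2$ onto the strictly positive frequencies.

\vskip1em
{\it Step 1. An equivalent convex problem.}

Call $(F,S)$ a \emph{pair} if $F\in\Hh^2$, $F(0)=1$, and $S$ is an even
integrable function with $S\ge|F|^2$. Its rate and power are
\begin{align*}
R(F,S)&=\tfrac12\int\log S,\\
P(F,S)&=\|F-H\|^2+\int(S-|F|^2)=\int S-2\langle F,H\rangle+\|H\|^2 .
\end{align*}
Let $c(P)$ be the supremum of the rates of pairs with power at most
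$P$. The pairs form a convex set and the power is affine, so $c$ is
concave. The pair $(H,|H|^2+P)$ shows that $c$ is positive and
unbounded. From $\sqrt S\le|H|+(|F-H|^2+S-|F|^2)^{1/2}$ we get
$c(P)\le\int\log(|H|+\eta)+\sqrt P/\eta$ for all $\eta>0$, so $c$ is
finite and $c(0+)=0$. Thus $c$ is a continuous increasing bijection of
$(0,\infty)$.

We claim that $\CFB=c$. A feasible $(S_V,B)$ in \eqref{kim} gives the
pair $F=(1+B)H$, $S=S_V+|F|^2$, with the same rate and power. Here
$BH\in\Hh^2$ because it lies in $\Hh^1\cap L^2$. Conversely, given a
pair $(F,S)$, Beurling's theorem provides polynomials $B_k$ with
$B_k(0)=0$ and $F_k=(1+B_k)H\to F$ in $L^2$. The pairs
$(F_k,\max(S,|F_k|^2))$ come from \eqref{kim}. Their rates are at
least $R(F,S)$, and their powers tend to $P(F,S)$. Continuity of $c$
proves the claim.

\vskip1em
{\it Step 2. The water-filling equation.}

The conditions in the following lemma are those of Kim \cite{Kim10} in
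different variables, and for the uniqueness compare \cite{SXH}. We
give a proof because we need existence also when $S_Z$ has zeros, in
which case \eqref{kim} itself may have no maximizer \cite{SXH}.

\begin{lemma}\label{wf}
For every $P>0$ there are $\lambda>0$ and a pair $(F,S)$ of power $P$
such that
\begin{equation}\label{water}
S=\max(\lambda,|F|^2),\qquad\Pi(wF)=\Pi H,\qquad\text{where } w=1-\lambda/S .
\end{equation}
Any pair of power $P$ that satisfies \eqref{water} is the unique
optimal pair at power $P$, and $\CFB'(P)=1/(2\lambda)$.
\end{lemma}

\begin{proof}
Suppose $(F,S)$ satisfies \eqref{water}, and let $(F',S')$ be any pair.
Denote their rates and powers by $R_0,P_0$ and $R',P'$. Since
$F'-F\in z\Hh^2$, we have
$\langle F'-F,H\rangle=\langle F'-F,wF\rangle$. Also $wS=w|F|^2$.
Substituting these into the formula for the power gives
\begin{multline}\label{gap}
(2\lambda R_0-P_0)-(2\lambda R'-P')\\
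=\lambda\int\Big(\frac{S'}S-1-\log\frac{S'}S\Big)
+\int w\,\big(|F'-F|^2+S'-|F'|^2\big).
\end{multline}
Both integrands are nonnegative, so $(F,S)$ is optimal at power $P_0$.
Since the noise is nonwhite, $\Pi H\ne0$, so $w>0$ on a set of positive
measure. Another optimal pair must have $S'=S$, and $F'=F$ on that set.
Hence $F'=F$.

Next we solve \eqref{water} for a given $\lambda$. Let
$\Psi(y)=u-\lambda\log u$ with $u=\max(\lambda,y^2)$. Then
$\Psi'(y)=2(y-\lambda/y)_+$ for $y>0$, so $\Psi(|\cdot|)$ is convex and
continuously differentiable on $\mathbb C$, with quadratic growth. The
convex coercive functional $\int\Psi(|F|)-2\langle F,H\rangle$
therefore has a minimizer on $1+z\Hh^2$. Its Euler--Lagrange equation
is \eqref{water}.

Given $P$, choose $\lambda$ so that $1/(2\lambda)$ is a supergradient
of $c$ at $P$, and let $(F,S)$ solve \eqref{water}. By the choice of
$\lambda$,
\begin{equation}\label{super}
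2\lambda R_0-P_0\le2\lambda c(P)-P .
\end{equation}
Apply \eqref{gap} to pairs $(F_k,S_k)$ with power at most $P$ and
rates tending to $c(P)$. By \eqref{super}, the right side of
\eqref{gap} tends to zero. For each $\eta>0$ we have
$|\log y|\le\eta+C_\eta(y-1-\log y)$, so $\int\log(S_k/S)\to0$ and
$R_0=c(P)$. Now \eqref{super} gives $P_0\ge P$, and \eqref{gap} gives
$P_0\le P$.

Finally, the second equation in \eqref{water} can be written as
\begin{equation}\label{water2}
F-H=\lambda\,\Pi(F/S).
\end{equation}
If the optimal pair satisfied \eqref{water} for two values of
$\lambda$, then $F=H$ and $S=|F|^2$, so $P=0$. Hence the supergradient
is unique.
\end{proof}

\vskip1em
{\it Step 3. Counting positive and negative eigenvalues.}

Fix $P$ and the optimal pair. Let $G$ be the outer function with
$|G|^2=S$ and $G(0)>0$. Put
\[
\theta=F/G,\qquad W=S-\lambda=wS,\qquad\psi=wF .
\]
Then $\theta\in\Hh^\infty$, $|\theta|\le1$, and
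$\theta(0)=e^{-\CFB(P)}$. (This function also appears in \cite{SXH}.)
The weight $W\ge0$ is not almost everywhere zero, and $|\theta|=1$
wherever $W>0$. Moreover,
\begin{equation}\label{psi}
\Pi\psi=\Pi H,\qquad\psi\,\overline G=W\theta .
\end{equation}
Factor $g=b\,g_0$, where $b$ is a real Blaschke product of degree $s$
and $g_0$ is a polynomial with no zeros in $\D$ and $g_0(0)>0$. Define
the real quadratic form
\[
Q(f)=\int W\,\theta\,\overline{z\,b\,f^2}.
\]

\begin{lemma}\label{transfer}
If $Q$ is positive definite on a finite-dimensional subspace of
$\Hh^\infty$, the dimension of that subspace is at most $n_+$. If $Q$
is negative definite on it, the dimension is at most $n_-$.
\end{lemma}

\begin{proof}
Identify a real polynomial $p$ with its coefficient vector. By
\eqref{psi},
\[
p^T\Gamma_g\,p=\int S_Z\,\overline{zgp^2}
=\langle H,zgp^2H\rangle=\langle\psi,zgp^2H\rangle .
\]
We would like to substitute $p=fO$, where $O=(G/(g_0H))^{1/2}$ is
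outer, and we do so by approximation. Let $O_k$ be the outer function
with modulus $\min(k,|O|)$ and $O_k(0)>0$. Put $\chi_k=O_k^2/O^2$. Then
$|\chi_k|\le1$ and $\chi_k(0)\to1$, so
$\|\chi_k-1\|^2\le2-2\chi_k(0)\to0$. Consequently $G\chi_k\to G$ in
$L^2$.

For $f\in\Hh^\infty$, let $p_{k,N}$ be the $N$th Fej\'er mean of
$fO_k$. It is a real polynomial that depends linearly on $f$, and it
converges to $fO_k$ boundedly almost everywhere. Therefore
\[
\lim_{k\to\infty}\lim_{N\to\infty}p_{k,N}^T\Gamma_g\,p_{k,N}
=\lim_{k\to\infty}\langle\psi,zbf^2G\chi_k\rangle
=\langle\psi,zbf^2G\rangle=Q(f).
\]
Definiteness is an open condition on quadratic forms in finite
dimension. So for suitable $k$ and $N$ the form
$f\mapsto p_{k,N}^T\Gamma_gp_{k,N}$ is definite on the given subspace,
with the same sign as $Q$. This proves the lemma.
\end{proof}

Now assume that $\min(n_+,n_-)<\infty$. We first show that $W>0$ almost
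everywhere. Suppose not. By Szeg\H o's theorem, the real polynomials in
$z$ are then dense in the space of $f\in L^2(W)$ with
$f(\bar z)=\overline{f(z)}$. The form $Q$ is continuous on this space.
Choose measurable $f_\pm$ in it with $f_\pm^2=\pm\theta\,\overline{zb}$,
by taking square roots on the upper semicircle and reflecting. For
every bounded even real function $u$ we have $Q(uf_\pm)=\pm\int Wu^2$.
So $Q$ is definite, with either sign, on subspaces of arbitrarily large
dimension. By density the same is true within the polynomials.
Lemma~\ref{transfer} then gives $n_+=n_-=\infty$, a contradiction.

Thus $S=|F|^2$ and $\theta$ is inner. Let $m$ be its degree, with
$m=\infty$ if $\theta$ is not a finite Blaschke product. The space
$\Hh^2\ominus\theta\Hh^2$ has dimension $m$. So does its subspace of
bounded functions,
\[
\mathcal K=\{f\in\Hh^\infty:\ \theta\,\overline{zf}\in\Hh^\infty\},
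\]
because $\mathcal K$ contains the reproducing kernels
$(1-\theta(t)\theta(z))/(1-tz)$, $-1<t<1$, whose span is dense.
Requiring $\theta\,\overline{zf}$ to be divisible by $b$ imposes at
most $s$ linear conditions. On the resulting subspace,
$f\mapsto\theta\,\overline{zbf}$ is a real-linear involution. Its
eigenspaces are
\[
\EE_\pm=\{f\in\Hh^\infty:\ \theta\,\overline{zbf}=\pm f\},
\]
and so
\begin{equation}\label{count1}
\dim\EE_++\dim\EE_-\ge m-s .
\end{equation}
For $f\in\EE_\pm$ we have $Q(f)=\pm\int W|f|^2$. By
Lemma~\ref{transfer},
\begin{equation}\label{count2}
\dim\EE_\pm\le n_\pm .
\end{equation}

The two dimensions are also nearly equal. If $f\in\EE_\pm$ and
$f(0)=0$, then $(\bar z-z)f$ belongs to $\Hh^\infty$. It lies in
$\EE_\mp$, because $\bar z-z$ is purely imaginary on the circle. This
map is injective, so
\begin{equation}\label{count3}
\dim\EE_\pm\le\dim\EE_\mp+1 .
\end{equation}
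Combining \eqref{count1}--\eqref{count3}, we obtain $m\le d$.

\vskip1em
{\it Step 4. The capacity formula.}

Let $\theta$ now be any real finite Blaschke product with
$\theta(0)=x\in(0,1)$. For $G\in\Hh^2$ with $G(0)=1/x$, the pair
$(\theta G,|G|^2)$ has rate at least $-\log x$, by Jensen's inequality.
Its power is $\|G\|^2-2\langle G,\bar\theta H\rangle+\|H\|^2$. This is
minimized by $G=1/x+\Pi(\bar\theta H)$, which gives
\begin{equation}\label{power}
\PP(\theta)=\|H\|^2+x^{-2}-2x^{-1}\langle H,\theta\rangle
-\|\Pi(\bar\theta H)\|^2 .
\end{equation}
Hence $\PP(\theta)\ge c^{-1}(-\log x)$. By Step~3, the optimal pair at
power $c^{-1}(-\log x)$ has this form with $\deg\theta\le d$, and for
its $\theta$ equality holds. So the right side of \eqref{finite} equals
$c^{-1}(-\log x)$ for every $x\in(0,1)$. This proves part (b).

For part (a), take $g=1$, so that $d=1$. The optimal $\theta$ is then
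$(x-\sigma z)/(1-\sigma xz)$ for some $\sigma=\pm1$, and
$\PP(\theta)=(1-x^2)H(\sigma x)^2/x^2$. The function
$f=1/(1-\sigma xz)$ satisfies $\theta\,\overline{zf}=-\sigma f$. By
\eqref{count2}, a section of $\Gamma$ has an eigenvalue of sign
$-\sigma$. Now $r_1\ne0$, since otherwise the first row of the
semidefinite matrix $\Gamma$ would vanish and the noise would be white.
Hence $\sigma=-\sgn r_1$, and \eqref{finite} becomes \eqref{closed}.
\qed

\section{Discussion}

The bound on the order is sharp. Let $H=1+\alpha z^N$ with
$0<|\alpha|\le1$. If $F(z)$ solves \eqref{water} for the filter
$1+\alpha z$, then $F(z^N)$ solves it for $H$, with the same $\lambda$
and the same power. By uniqueness, the minimum in \eqref{finite}
requires degree exactly $N$. Take $N=s+2\kappa+1$ and $g=z^s$. The
nonzero part of $\Gamma_g$ is $\alpha$ times the exchange matrix of
size $2\kappa+1$, so $\min(n_+,n_-)=\kappa$ and $d=N$.

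The theorem also gives a closed form for every second-order moving
average $H=1+\alpha z+\beta z^2$; the interleaved case $\alpha=0$ is
noted in \cite{Kim06}. Here $\Gamma$ has rank at most two, so $d\le2$.
The real Blaschke products of degree at most two with $\theta(0)=x$ are
\[
\theta=\frac{x+z\vartheta}{1+xz\vartheta},\qquad
\vartheta=\frac{t+\tau z}{1+\tau tz},\qquad|t|\le1,\quad\tau=\pm1 .
\]
Their first coefficients are $x$, $(1-x^2)t$, and
$(1-x^2)(\tau(1-t^2)-xt^2)$. Substitution in \eqref{power} gives
\[
\frac{x^2\,\PP(\theta)}{1-x^2}
=(1-t^2)(1-\tau\beta x)^2+\big(t(1+\beta x^2)-\alpha x\big)^2 .
\]
The best sign has $\tau\beta=|\beta|$, and what remains is a convex
quadratic in $t$. Put $u=1+\beta x^2$ and $v=1-|\beta|x$. Then
$\CFB=-\log x_0$, where $x_0$ is the unique root in $(0,1)$ of
\[
\frac{P\,x^2}{1-x^2}=
\begin{cases}
(u-|\alpha|x)^2,&\text{if }|\alpha|xu\ge u^2-v^2,\\[4pt]
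v^2\Big(1-\dfrac{\alpha^2x^2}{u^2-v^2}\Big),&\text{otherwise.}
\end{cases}
\]

Semidefiniteness is sufficient for the first-order formula but not
necessary. The exact range of the formula is as follows.

\begin{prop}\label{range}
Let $0<|a|<1$ and $P=(1-a^2)H(a)^2/a^2$. Put $\theta_a=(a-z)/(1-az)$,
\[
G_a(z)=\frac{H(a)}a+\frac{H(z)-H(a)}{\theta_a(z)},\qquad
\lambda_a=\frac{H(a)G_a(a)}a .
\]
Then $\CFB(P)=-\log|a|$ if and only if
$\inf_{\D}|G_a|^2\ge\lambda_a>0$. In particular, \eqref{closed} holds
at all powers, with $\sigma=-\sgn h_1$, if $H$ maps $\D$ conformally
onto a convex domain.
\end{prop}

\begin{proof}
The function $F=\theta_aG_a$ satisfies
\[
F-H=-\frac{H(a)}a\,\frac{(1-a^2)z}{1-az}.
\]
So the pair $(F,|F|^2)$ has power $P$. Its rate is at least $-\log|a|$,
with equality exactly when $G_a$ is outer. If $1/G_a\in\Hh^\infty$,
then
\[
\Pi(F/|F|^2)=\Pi(\theta_a/\overline{G_a})
=-\frac1{G_a(a)}\,\frac{(1-a^2)z}{1-az},
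\]
so \eqref{water2} holds exactly when $\lambda=\lambda_a$. Sufficiency
now follows from Lemma~\ref{wf}. Conversely, if $\CFB(P)=-\log|a|$,
then this pair is optimal and $G_a$ is outer. Lemma~\ref{wf} gives
$|G_a|^2\ge\lambda>0$ on the circle, hence in $\D$, and
$\lambda=\lambda_a$.

Let $H$ be a convex map. After replacing $z$ by $-z$ if necessary, it
decreases on $(-1,1)$, and \eqref{closed} has a unique root
$a\in(0,1)$. The Marx--Strohh\"acker theorem \cite{MM} states that
$\operatorname{Re}\,[f(z)/(f'(0)z)]>1/2$ for every convex univalent $f$
with $f(0)=0$. Apply it to $f=H\circ\theta_a-H(a)$. With $u=H(a)/a>0$
and $e=-(1-a^2)H'(a)>0$, it gives $\operatorname{Re}G_a>u+e/2$. Thus
$|G_a|^2>u(u+e)=\lambda_a$.
\end{proof}

For a first-order optimum with zero $\pm x_0$, the input spectrum is
$S_X=P(1-x_0^2)/|1\mp x_0z|^2$, so
$\int S_X^2=P^2(1+x_0^2)/(1-x_0^2)$. For the moving average
$1+\alpha z$ with $0<|\alpha|<1$, Theorem~\ref{disp} therefore gives
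\[
V=\frac{(1-x_0^4)(1-|\alpha|x_0)^2}{2\,(1-|\alpha|x_0^3)^2}.
\]
As $\alpha\to0$, this tends to the white-noise dispersion
$P(P+2)/(2(1+P)^2)$ of \cite{PPV}.

We next describe the code associated with a Blaschke product $\theta$
of degree $m$. It is a version of the multidimensional
Schalkwijk--Kailath schemes of \cite{Elia,Kim10,FS}. Let $B$ be a real
strictly causal filter with summable coefficients $B_k$, such that
$1+B$ is divisible by $a(z)=\prod_i(z-a_i)$. The message is a point $v$
in the unit ball of $\mathbb R^m$. With $v_i=0$ for $i>m$, the
transmitter sends
\begin{equation}\label{scheme}
X_i=v_i+\sum_{k<i}B_kZ_{i-k}.
\end{equation}
The receiver reduces $\sum_{i\le n}Y_iz^{i-1}$ modulo $a(z)$. Let $A$
be the matrix of multiplication by $z$ modulo $a(z)$, so that
$|\det A|=\theta(0)$. The series $(1+B)\sum_{i\le n}Z_iz^{i-1}$ reduces
to zero, so its terms of degree below $n$ reduce to minus its tail.
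The receiver therefore obtains $v+A^nN$, where $N$ is a centered
Gaussian vector whose covariance is bounded uniformly in $n$.

Let $\mathcal B_\varrho$ be the ball of radius $\varrho$. Choose a
maximal set of messages for which the ellipsoids
$v+A^n\mathcal B_\varrho$ are disjoint. The doubled ellipsoids cover
the unit ball, so there are at least
\begin{equation}\label{size}
(2\varrho)^{-m}\,\theta(0)^{-n}
\end{equation}
messages, and decoding is correct when $\|N\|<\varrho$. Taking
$\varrho=e^{\eta n}$ achieves any rate below $-\log\theta(0)$ with
doubly exponentially small error probability. By Beurling's theorem,
$B$ can be a polynomial whose power $\|BH\|^2$ is arbitrarily close to
$\PP(\theta)$.

Two limitations remain. For noise outside Theorem~\ref{main} and
Theorem~\ref{smooth}(a), we have only the characterization in
Lemma~\ref{wf}, and Theorem~\ref{smooth}(b) shows that \eqref{finite}
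can then fail for every finite $d$. Also, we have determined the
dispersion only for positive analytic spectra, which exclude the
long-memory examples of Section~2.

\section*{Appendix}

{\bf Proof of Theorem \ref{smooth}.}

A \emph{regular Denjoy--Carleman class} $\mathcal C$ consists of the
smooth functions on the circle with $\sup|f^{(k)}|\le C^{k+1}M_k$ for
all $k$ and some $C=C(f)$. Here $M_k/k!$ is log-convex and
$(M_{k+1}/M_k)^{1/(k+1)}$ is bounded. Such a class is an algebra,
closed under differentiation and under $f\mapsto e^f$. It is closed
under $\Pi$, because $\sup|(\Pi f)^{(k)}|\le2\|f^{(k+1)}\|$. It is
\emph{quasi-analytic} if $\sum M_k/M_{k+1}=\infty$. By the
Denjoy--Carleman theorem \cite[Chapter 19]{Rudin}, a nonzero function
in a quasi-analytic class has no zero of infinite order. Every other
class contains nonnegative bump functions supported in any given arc.

(a) We use the notation from the start of Step~3, and adapt a classical
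argument for extremal problems in $\Hh^\infty$
\cite[Chapter IV]{Garnett}. For $f=\sum f_iz^i\in\Hh^2$ and $n\ge1$,
the $n$th Fourier coefficient of $\psi\bar f$ is $\sum_ih_{n+i}f_i$, by
\eqref{psi}. Hence
\begin{equation}\label{decay}
n^k\,\big|\widehat{\psi\bar f}(n)\big|\le\|f\|\,\|H^{(k)}\|,
\qquad n\ge1,\ k\ge0 .
\end{equation}
Since $W=\psi\overline F$ is real, it follows that $W\in\mathcal C$.
As $W\not\equiv0$, it has finitely many zeros, each of finite even
order. Thus $\theta$ is inner. Moreover $W=|p|^2|O|^2$, where $p$ is a
polynomial and $O$ is a smooth outer function without zeros in
$\overline\D$. By \eqref{psi},
\[
\theta\,|p|^2O=\psi\,\overline{G/O}.
\]
The left side has only finitely many nonzero coefficients of negative
index. By \eqref{decay}, the coefficients of positive index on the
right decay faster than any power. So $\theta|p|^2O$ is smooth. The
bounded function $\theta$ is thus a quotient of smooth functions whose
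denominator has zeros of finite order, and Taylor's formula shows that
it is continuous on the circle. An inner function with continuous
boundary values is a finite Blaschke product. Step~4 gives
$\PP(\theta)=P$.

(b) We choose the solution first and the channel afterwards. Take
nonzero even functions $u_1,u_2\ge0$ in $\mathcal C$, with disjoint
supports and equal integrals. For small $\eta>0$ put
\[
F=\exp\big(\eta\,\Pi(u_1-u_2)\big),\qquad\lambda=1,\qquad S=e^{\eta u_1}.
\]
Then $F(0)=1$ and $|F|^2=e^{\eta(u_1-u_2)}$, so
$S=\max(\lambda,|F|^2)$ and $w=1-e^{-\eta u_1}$. Define
\[
H=1+\Pi(wF)\in\mathcal C .
\]
As $\eta\to0$, $H\to1$ uniformly, so for small $\eta$ it is outer and
has no zeros in $\overline\D$. It is not constant. Otherwise
$\overline{wF}$ would be a nonzero element of $\Hh^2$ that vanishes on
an arc.

By construction \eqref{water} holds. So $(F,S)$ is the unique optimal
pair at power $P=P(F,S)>0$. It comes from $B=F/H-1\in z\Hh^\infty$ and
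$S_V=1-e^{-\eta u_2}\not\equiv0$ in \eqref{kim}. A Blaschke product as
in (a) would give, by Step~4, another optimal pair with $S=|F|^2$.
Hence none exists.\qed

\vskip1em
\noindent{\bf Proof of Theorem \ref{disp}.}

Let $(F,S,\lambda)$ be as in Lemma~\ref{wf}. Put $C=\CFB(P)$ and
\[
D=F-H,\qquad\phi=1/S,\qquad\gamma=\phi F-D/\lambda .
\]
By \eqref{water2}, $\Pi\gamma=0$. Write $T(f)=[\hat f(i-j)]$ for the
$n\times n$ Toeplitz matrix of $f$. The symbols $O_P$ and $o_P$ refer
to bounds in probability, uniformly over codes.

\emph{A bound on the information density.} Write
$Z_i=\sum_kh_kU_{i-k}$ with independent standard normal $U_i$, and let
$U=(U_1,\ldots,U_n)^T$. Reveal $\{U_i\}_{i\le0}$ to the receiver and
subtract its contribution, so that $Y=X+T(H)U$. Given the message and
the revealed variables, the map $U\mapsto Y$ is triangular with unit
Jacobian. So $Y$ has conditional density
$(2\pi)^{-n/2}e^{-\|U\|^2/2}$. Let $\imath$ be the logarithm of the
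ratio of this density to a fixed reference density, evaluated at $Y$.
The Verd\'u--Han argument \cite{VH} shows that a code with $M$ messages
satisfies
\begin{equation}\label{vh}
\Pr\{\imath\le\log(M/n)\}\le\epsilon+1/n .
\end{equation}
Indeed, the probability that this event occurs and decoding is correct
is at most $1/n$.

Take the reference law $N(0,T(\phi)^{-1})$. Then
\[
2\imath=-\log\det T(\phi)+Y^TT(\phi)Y-\|U\|^2,
\]
and $\log\det T(\phi)\ge n\int\log\phi=-2nC$. Put $y=T(F)U$ and
$\xi=X-T(D)U$, so that $Y=y+\xi$. Adding $(nP-\|X\|^2)/\lambda\ge0$ and
expanding, we obtain
\begin{multline}\label{key}
2\imath-2nC\le\frac{nP-\|T(D)U\|^2}\lambda
+\big(y^TT(\phi)y-\|U\|^2\big)\\
+2\xi^T\big(T(\gamma)+\Delta\big)U-\xi^TT(\lambda^{-1}-\phi)\,\xi,
\end{multline}
where $\Delta=T(\phi)T(F)-T(\phi F)$. Note that $\lambda^{-1}-\phi\ge0$.

Let $\gamma_0$ be any bounded function with $\Pi\gamma_0=0$. Then
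$T(\gamma_0)$ is upper triangular, so the $j$th entry of
$\zeta=T(\gamma_0)^T\xi$ is determined before $U_j$ is drawn. Hence
$E\exp(t\,\zeta^TU-t^2\|\zeta\|^2/2)=1$ for all $t$. By Markov's
inequality, for any deterministic $\eta=\eta_n>0$,
\begin{equation}\label{mart}
2\xi^TT(\gamma_0)U\le\tfrac\eta4\|\xi\|^2+O_P(1/\eta).
\end{equation}

\emph{Part \textup{(a)}.} We have $E\|T(f)U\|^2\le n\|f\|^2$ for
$f\in L^2$, and $\|T(\phi)\|\le1/\lambda$. In particular
$\|\xi\|=O_P(\sqrt n)$. So on the right of \eqref{key} we may replace
$F,D,\gamma$ by long partial sums of their Fourier series. The error is
$n$ times a quantity that is arbitrarily small in probability.

After this replacement, $\Delta$ has bounded rank and norm. By this and
\eqref{mart} with $\eta=n^{-1/2}$, the third term of \eqref{key} is at
most $o_P(n)$. The quadratic forms in $U$ have variance $O(n)$.
Letting the partial sums grow, we find that the first two terms,
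divided by $n$, converge in probability to
\[
\frac{P-\|D\|^2}\lambda+\int\frac{|F|^2}S-1
=\int(S-|F|^2)\Big(\frac1\lambda-\frac1S\Big)=0 .
\]
Thus $\imath\le nC+o_P(n)$, and \eqref{vh} proves (a).

\emph{Converse in part \textup{(b)}.} By the proof of
Theorem~\ref{smooth}(a), $S$ is analytic, $S=|F|^2>\lambda$ almost
everywhere, and $\theta$ is a finite Blaschke product. Hence
$F,D,\phi,\gamma$ have exponentially decaying Fourier coefficients, and
$S_X=|D|^2$. For such symbols, $T(f_1)T(f_2)-T(f_1f_2)$ has bounded
trace norm. So the second term of \eqref{key} is $O_P(1)$, and
\[
2\xi^T\Delta U\le\tfrac\eta4\|\xi\|^2+O_P(1/\eta).
\]

The last term of \eqref{key} may be degenerate, since $S$ can touch
$\lambda$. To correct this, let
$\mathcal A=\{\lambda^{-1}-\phi<\eta\}$, whose measure $|\mathcal A|$
tends to zero with $\eta$. Use $\phi-\eta1_{\mathcal A}$ in place of
$\phi$ in the reference law. This adds
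$O(n\eta|\mathcal A|)-\eta\,Y^TT(1_{\mathcal A})Y$ to the bound
\eqref{key}. We have
\[
Y^TT(1_{\mathcal A})Y\ge\tfrac12\xi^TT(1_{\mathcal A})\xi
-y^TT(1_{\mathcal A})y,\qquad
E\,y^TT(1_{\mathcal A})y=O(n|\mathcal A|).
\]
Since $\lambda^{-1}-\phi+\frac\eta21_{\mathcal A}\ge\frac\eta2$, the
negative terms now absorb both copies of $\frac\eta4\|\xi\|^2$.
Therefore
\[
\imath\le nC+\frac{nP-\|T(D)U\|^2}{2\lambda}
+O_P\big(1/\eta+n\eta|\mathcal A|\big).
\]
If $\eta\sqrt n\to\infty$ slowly enough, the error is $o_P(\sqrt n)$.
The eigenvalues of $T(D)^TT(D)$ are bounded. Their sum is $nP+O(1)$,
and the sum of their squares is $n\int|D|^4+O(1)$. By Lyapunov's
theorem,
\begin{equation}\label{clt}
\frac{\|T(D)U\|^2-nP}{\sqrt n}\ \Longrightarrow\
N(0,\,4\lambda^2V),\qquad V=\frac1{2\lambda^2}\int|D|^4 .
\end{equation}
Now \eqref{vh} gives the upper bound on $\log M^*$.

\emph{Achievability in part \textup{(b)}.} Let $\theta_\rho$ be obtained
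by multiplying the $m$ zeros of the optimal $\theta$ by a real $\rho$
close to one. Its rate is $R_\rho=C-m\log\rho$. By Step~4, the
minimizer $D_\rho$ in the definition of $\PP(\theta_\rho)$ is analytic
on a fixed neighborhood of $\overline\D$. It depends smoothly on
$\rho$, and $D_1=D$. By \eqref{gap},
$\PP(\theta_\rho)\ge P+2\lambda(R_\rho-C)$, with equality at $\rho=1$.
Smoothness then gives
\[
\PP(\theta_\rho)=P+2\lambda(R_\rho-C)+O\big((\rho-1)^2\big).
\]
Fix $t<\Phi^{-1}(\epsilon)$, and choose $\rho=\rho_n$ so that
$R_\rho=C+t\sqrt{V/n}$. Use the scheme \eqref{scheme} with
$B=D_\rho/H$ and $\varrho=n$. If a symbol would exceed the energy
budget $nP$, send zeros from then on. By \eqref{size}, the number of
messages satisfies $\log M\ge nC+t\sqrt{nV}-O(\log n)$.

Without the stopping rule, $X=T(D_\rho)U+e$. Here $e$ collects the
message and the effect of $\{U_i\}_{i\le0}$. It is independent of $U$,
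and $E\|e\|^2=O(1)$. Hence $\|X\|^2=\|T(D_\rho)U\|^2+O_P(1)$. The mean
of $\|T(D_\rho)U\|^2$ is $nP+2\lambda t\sqrt{nV}+O(1)$. The argument
for \eqref{clt} shows that the budget is exceeded with probability
tending to $\Phi(t)<\epsilon$. Any other error requires $\|N\|\ge n$,
whose probability tends to zero. Letting
$t\uparrow\Phi^{-1}(\epsilon)$ completes the proof.\qed

\end{document}
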